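\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large \bf Fractional Derivative as Optimal Series\\[2mm] of Integer Derivatives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The best approximation of a fractional power of an operator by its integer
powers is studied. For every spectral measure, every degree and every $L^p$
norm, the error is shown to be equivalent to an integral of the errors for
the resolvent, and the best constants in both directions are found. A
necessary and sufficient condition for a fractional derivative to be a series
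of differential operators follows. For the fractional Laplacian, the exact
asymptotics of the error is obtained for every smooth integrable function
with nonzero integral for which the series exists.
\end{abstract}

\section{Introduction}

Derivatives of non-integer order have been studied since the time of
Liouville and Riemann \cite{SKM}, and they now serve as models of memory,
anomalous transport and long-range forces \cite{Hilfer,Zas}. Since they are
nonlocal, it is useful to express them through ordinary derivatives.
Expansions with variable coefficients can be found in \cite{SKM,PAT,GSAC,WCGW}.

Tarasov \cite{T} proposed to expand the power function and to substitute a
self-adjoint derivative $A$ for its argument. The Taylor version is
\be \label{taylor}
A^{s}=\sum_{k=0}^{\infty}\binom{s}{k}a^{s-k}(A-a)^k ,\qquad a>0 .
\ee
The series in \cite{T} are formal. For non-integer $s$, the terms of
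(\ref{taylor}) applied to a vector $u$ are unbounded in norm unless the
spectral measure of $u$ is carried by $[0,2a]$. For $A=-i\,d/dx$ this excludes
every nonzero real $u\in L^2(\R)$. We therefore ask when \emph{some} series of
polynomials in $A$ converges to $A^su$, and how accurate the best one is.

Two lines of work bear on this question. In approximation theory, Bernstein
\cite{Bern} found the asymptotics of the best approximation of $|x|^\alpha$ on
an interval. There are extensions to compact sets by Vasiliev and Totik
\cite{Tot}, and to regular exponential weights of superlinear growth by
Ganzburg \cite{G08}. For $L^p$ norms see \cite{G21}, and for a recent limit
theorem with Jacobi weights see \cite{Gor}. Mergelyan \cite{Mer} and Kononova
\cite{Kon} estimated the approximation of the Cauchy kernel for regular
weights on the line. In the theory of Krylov methods, one writes $A^s$ as an
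integral of resolvents \cite{Bal} and bounds the error from above by the
triangle inequality \cite{FGS,CGMM}. The Lanczos approximation has also been
compared with the best one \cite{Sch,CP}. The comparison factor grows with the
condition number of $A$, which is infinite for the Laplacian.

In this paper, we determine the best error up to constants that are
independent of the operator, the vector and the degree, and we find the
optimal constants. For example, let $A\ge0$ be self-adjoint, let $u$ lie in
the domain of all its powers, and let
${\cal K}_n={\rm span}\{u,Au,\dots,A^nu\}$. Then
\be \label{sqrt}
\frac1\pi\,I_n\le {\rm dist}(A^{1/2}u,{\cal K}_n)^2\le I_n,\qquad
I_n=\int_0^\infty t^2\,{\rm dist}\bigl((A+t)^{-1}u,{\cal K}_n\bigr)^2dt ,
\ee
and neither $1/\pi$ nor $1$ can be improved. Theorem \ref{main} gives the
corresponding inequality for all non-integer powers $s>-1$, all weights and
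all $1\le p\le\infty$. For $1<p<\infty$ the upper bound improves on the
triangle inequality by a factor that can be arbitrarily large. We know of no
earlier two-sided estimate of this kind for arbitrary measures.

In Sec.~2, we fix notation and prove a comparison of norms. In Sec.~3, the main
inequality is proved. In Sec.~4, it is used to decide when the series exists,
and it is applied to $(-i\,d/dx)^\alpha$. In Sec.~5, the exact asymptotics of
the error is found for the fractional Laplacian, and examples are computed.

\section{Fractional power and polynomials of an operator}

\subsection{Best approximation}

Let $\mu$ be a $\sigma$-finite Borel measure on $[0,\infty)$, let $W>0$ be a
Borel function, and let $1\le p\le\infty$. We put
\[ \|f\|=\|Wf\|_{L^p(\mu)},\qquad E_n(f)=\inf_{P\in\PP_n}\|f-P\| , \]
where $\PP_n$ is the space of polynomials of degree at most $n$. All
polynomials are assumed to have finite norm. For real $f$ it is enough to use
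real $P$.

Two cases have a direct meaning for a self-adjoint operator $A\ge0$. If $p=2$,
$W=1$ and $\mu$ is the spectral measure of $u$, then
$E_n(f)={\rm dist}(f(A)u,{\cal K}_n)$. If $p=\infty$ and $\mu$ has the same null
sets as the spectral resolution of $A$, then $E_n(f)$ is the least worst-case
error of $P(A)$ on the class of vectors $W(A)v$ with $v$ in the unit ball.

We suppose that $n\ge0$, that $s$ is not an integer, and that $-1<s<n+1$. If
$s<0$, we also require $\mu(\{0\})=0$ and $\|\la^s\|<\infty$. We write
\[ r_t(\la)=\frac1{\la+t},\qquad \kappa=\frac{|\sin\pi s|}{\pi},\qquad
\theta=s-\lfloor s\rfloor . \]
The norm of $L^p((0,\infty),dt/t)$ is denoted by $|\cdot|_p$.

\subsection{Divided differences}

Let $f[y]$ be the divided difference of $f$ at positive nodes
$y=(y_0,\dots,y_{n+1})$, which may be repeated. Then
$r_t[y]=(-1)^{n+1}/\prod_j(t+y_j)$, and
\be \label{bal}
\la^s[y]=-\frac{\sin\pi s}{\pi}\int_0^\infty t^s\,r_t[y]\,dt .
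\ee
For $-1<s<0$ this follows from Euler's integral for $\la^s$. It extends to
$-1<s<n+1$ because both sides are analytic in $s$. With
\[ \phi_y(t)=\frac{t^{s+1}}{\prod_{j=0}^{n+1}(t+y_j)} \]
we obtain
\be \label{dd}
|\la^s[y]|=\kappa\,|\phi_y|_1,\qquad t^{s+1}\,|r_t[y]|=\phi_y(t).
\ee

\subsection{Comparison of norms}

For $a,b>0$ let $\phi_{a,b}(t)=t^a(1+t)^{-a-b}$, and let
\[ \rho_p(a,b)=\frac{|\phi_{a,b}|_1}{|\phi_{a,b}|_p}
=\frac{B(a,b)}{B(pa,pb)^{1/p}} , \]
where $B$ is the beta function. Formulas with $p=\infty$ are understood as limits.

\begin{lemma} \label{rh}
For all positive nodes $y$,
\[ \frac{p^{s+1}\,\Gamma(s+1)}{\Gamma(p(s+1))^{1/p}}\le\rho_p(s+1,n+1-s)
\le\frac{|\phi_y|_1}{|\phi_y|_p}\le\rho_p(\theta,1-\theta). \]
\end{lemma}

\begin{proof}
By continuity we may take $1<p<\infty$. Consider functions $\phi>0$ for which
$\psi(v)=-\log\phi(e^v)$ is smooth, has $\psi''>0$, and tends to $+\infty$ at
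both ends of the line. Multiplying $\phi$ by a constant, we make
$\min\psi=0$. Let $V(z)$ be the value of $\psi''$ at the point where
$\psi'=z$. It is defined on an interval $J$ containing $0$. We first show that
\be \label{cmp}
J_0\supset J_1\ \mbox{ and }\ V_0\ge V_1\mbox{ on }J_1
\quad\Longrightarrow\quad
\frac{|\phi_0|_1}{|\phi_0|_p}\le\frac{|\phi_1|_1}{|\phi_1|_p}.
\ee

The value of $\psi_i$ at the point with slope $z$ is
$H_i(z)=\int_0^z\zeta\,d\zeta/V_i(\zeta)$. Thus $H_0\le H_1$ on $J_1$. Let
$z_i^-(h)<0<z_i^+(h)$ be the slopes at the two points where $\psi_i=h>0$. Since
$H_0$ increases with $|z|$ on each side of $0$, we have
$|z_0^\pm(h)|\ge|z_1^\pm(h)|$. Therefore the decreasing functions
\[ \ell_i(h)=\frac1{|z_i^-(h)|}+\frac1{|z_i^+(h)|} \]
satisfy $\ell_0\le\ell_1$. For $0\le\tau\le1$ put
\[ \ell_\tau=(1-\tau)\ell_0+\tau\ell_1,\qquad
Z_r(\tau)=\int_0^\infty e^{-rh}\ell_\tau(h)\,dh . \]
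A change of variable gives $Z_r(i)=|\phi_i|_r^r$ for $i=0,1$. As $\ell_\tau$
decreases, $pZ_p=\int_0^\infty e^{-h}\ell_\tau(h/p)\,dh\ge Z_1$. Hence
\[ \frac{d}{d\tau}\log\frac{Z_1}{Z_p^{1/p}}=\int_0^\infty(\ell_1-\ell_0)
\left(\frac{e^{-h}}{Z_1}-\frac{e^{-ph}}{pZ_p}\right)dh\ge0 , \]
which proves (\ref{cmp}).

For $\phi_{a,b}$ one finds $J=(-a,b)$ and $V(z)=(a+z)(b-z)/(a+b)$. For
$t^{s+1}e^{-t}$ one finds $J=(-s-1,\infty)$ and $V(z)=s+1+z$. Comparison of
these two functions gives the first inequality of the lemma.

For $\phi_y$ put $q_j=e^v/(e^v+y_j)$. Then $J=(-s-1,n+1-s)$ and
\[ \sum_jq_j=s+1+z,\qquad V(z)=\sum_jq_j(1-q_j). \]
The Cauchy--Schwarz inequality yields
$V(z)\le(s+1+z)(n+1-s-z)/(n+2)$, and so the second inequality holds.

Finally, let $X$ be a sum of independent Bernoulli variables with means $q_j$,
and let $k=\lfloor s\rfloor+1$. The integer variable $X-k$ has mean $\theta+z$
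and variance $V(z)$. Taking the expectation of $(X-k)(X-k-1)\ge0$, we get
$V(z)\ge(\theta+z)(1-\theta-z)$. Since $J\supset(-\theta,1-\theta)$, the third
inequality follows from (\ref{cmp}).
\end{proof}

\section{Fractional Powers by Resolvent}

\subsection{Main inequality}

We define
\[ N_n(s)=\bigl|\,t^{s+1}E_n(r_t)\,\bigr|_p \]
and the constants
\[ c_{p,n}(s)=\frac{\kappa\,B(s+1,n+1-s)}{B(p(s+1),p(n+1-s))^{1/p}},\qquad
C_p(s)=\frac1{B(p\theta,p(1-\theta))^{1/p}} . \]
Thus $c_{p,n}(s)=\kappa\rho_p(s+1,n+1-s)$ and
$C_p(s)=\kappa\rho_p(\theta,1-\theta)$.

\begin{theorem} \label{main}
For all $\mu$, $W$, $p$, $n$ and $s$ as in Sec.~2.1,
\be \label{mainineq}
c_{p,n}(s)\,N_n(s)\le E_n(\la^s)\le C_p(s)\,N_n(s).
\ee
Both constants are best possible for each triple $(p,n,s)$. The best lower
constant that is valid for all $n$ is
\[ c_p(s)=\frac{\kappa\,p^{s+1}\,\Gamma(s+1)}{\Gamma(p(s+1))^{1/p}} . \]
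\end{theorem}

We have $c_2(1/2)=\pi^{-1/2}$ and $C_2(1/2)=1$, which gives (\ref{sqrt}). For
$p=1$ both constants equal $\kappa$. The resulting identity is in essence
Markov's theorem on $L^1$ approximation \cite{AkhA}, so the new content
concerns $p>1$.

\subsection{Reduction to a finite spectrum}

If the support of $\mu$ has at most $n+1$ points, all terms in
(\ref{mainineq}) vanish. Otherwise $\|\cdot\|$ is a norm on $\PP_n$, and we can
use the following fact. If seminorms $\|\cdot\|_j$ converge pointwise to
$\|\cdot\|$ on $\PP_n+\R f$, then the corresponding errors $E_n^{(j)}(f)$
converge to $E_n(f)$. Indeed, in finite dimension the convergence is uniform on
bounded sets, and hence the minimizing polynomials stay bounded.

First restrict $\mu$ to $[0,j]$ if $s>0$, and to $[1/j,j]$ if $s<0$. As
$j\to\infty$, the errors for $\la^s$ and $r_t$ increase to their values for
$\mu$. By monotone convergence, so does $N_n(s)$. We may therefore assume that
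$\mu$ is carried by an interval $[a,b]$, where $a>0$ if $s<0$.

Next divide $[a,b]$ into short intervals $I_i$ with right endpoints $x_i>0$, and
let $w_i=\|{\bf 1}_{I_i}\|$. Consider the seminorm
\be \label{disc}
\|f\|_w=\|(w_if(x_i))_i\|_{\ell^p}.
\ee
It is the norm of the step function with values $f(x_i)$. So it converges to
$\|f\|$ for continuous $f$ as the mesh tends to zero. For all these seminorms,
the zero polynomial and the Taylor polynomial at $0$ give
\[ E_n(r_t)\le\|1\|\min\{(a+t)^{-1},\,b^{n+1}t^{-n-2}\}. \]
After multiplication by $t^{s+1}$, this bound decays like a power at both ends
of $(0,\infty)$. Also
$|E_n(r_t)-E_n(r_{t'})|\le\|1\|\,|t-t'|/(tt')$, so the errors converge locally
uniformly in $t$. Consequently $N_n(s)$ converges as well.

It remains to prove (\ref{mainineq}) for the norm (\ref{disc}) with $m\ge n+2$
points and all $w_i>0$. For fixed $x_i$ and $w_i$, every term of
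(\ref{mainineq}) is continuous in $1/p\in[0,1]$. We can thus assume
$1<p<\infty$. Let $q=p/(p-1)$.

A vector $g\in\R^m$ acts on functions by $g(f)=\sum_ig_if(x_i)$, and its dual
norm is $\|g\|_*=\|(g_i/w_i)_i\|_{\ell^q}$. If $g\ne0$ annihilates $\PP_n$,
then $g$ has at least $n+1$ changes of sign. Otherwise some $P\in\PP_n$ would
have the sign of $g_i$ at each $x_i$ with $g_i\neq0$, and $g(P)$ would be positive.

\subsection{Lower bound}

Let $P$ be the best approximation of $\la^s$, and let $R=\la^s-P$. By
(\ref{dd}), $R$ does not vanish at all the points $x_i$. By minimality, the
vector $g_i=w_i^p|R(x_i)|^{p-1}{\rm sgn}\,R(x_i)$ annihilates $\PP_n$. Hence $R$
has $n+1$ distinct positive zeros $z=(z_0,\dots,z_n)$, and $P$ interpolates
$\la^s$ at them.

Let $\omega(\la)=\prod_j(\la-z_j)$. Newton's remainder formula, (\ref{dd}) and
Lemma \ref{rh} give
\[ |R(x_i)|=\kappa\,|\omega(x_i)|\,|\phi_{(z,x_i)}|_1
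\ge c_{p,n}(s)\,|\omega(x_i)|\,|\phi_{(z,x_i)}|_p . \]
If we interpolate $r_t$ at the same nodes, we obtain
\[ \bigl(t^{s+1}E_n(r_t)\bigr)^p\le
\sum_iw_i^p\,|\omega(x_i)|^p\,\phi_{(z,x_i)}(t)^p . \]
Integration with respect to $dt/t$ yields
\[ c_{p,n}(s)^pN_n(s)^p\le\sum_iw_i^p|R(x_i)|^p=E_n(\la^s)^p . \]

\subsection{Upper bound}

By duality there is a vector $g$ that annihilates $\PP_n$, with $\|g\|_*=1$ and
$g(\la^s)=E_n(\la^s)$. We write it as a finite sum without cancellation:
\be \label{conf}
g=\sum_kg^k,\qquad g^k(f)=\gamma_k\,f[y^k],\qquad |g_i|=\sum_k|g_i^k| ,
\ee
where each $y^k$ consists of $n+2$ of the points $x_i$. This is an instance of
Rockafellar's decomposition into elementary vectors \cite{Rock}. To obtain it,
choose $n+2$ points at which the signs of $g$ alternate. The coefficients of
the divided difference at these points alternate too. Subtract from $g$ the
largest multiple of this functional that has the signs of $g$ and reverses none
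of them. The remainder annihilates $\PP_n$ and has smaller support, so the
process ends after finitely many steps.

Write $\phi_k=\phi_{y^k}$, and put
\[ b_k(t)=\frac{|\phi_k|_1}{|\phi_k|_p^p}\,\phi_k(t)^{p-1},\qquad
G(t)=\sum_kb_k(t)\,g^k\in\R^m . \]
By direct calculation and Lemma \ref{rh},
\be \label{bk}
\int_0^\infty b_k\phi_k\,\frac{dt}t=|\phi_k|_1,\qquad
|b_k|_q=\frac{|\phi_k|_1}{|\phi_k|_p}\le\rho_p(\theta,1-\theta).
\ee
The first relation and (\ref{bal}) show that
\[ g(\la^s)=-\frac{\sin\pi s}\pi\int_0^\infty t^{s+1}\,G(t)(r_t)\,\frac{dt}t . \]
Each $G(t)$ annihilates $\PP_n$, and so
$|G(t)(r_t)|\le\|G(t)\|_*E_n(r_t)$. H\"older's inequality gives
\[ E_n(\la^s)\le\kappa\,N_n(s)\Bigl(\sum_iw_i^{-q}\,|G_i|_q^q\Bigr)^{1/q}. \]
By (\ref{conf}) and (\ref{bk}), each coordinate of $G$ satisfies
\[ |G_i|_q\le\sum_k|b_k|_q\,|g^k_i|\le\rho_p(\theta,1-\theta)\,|g_i| . \]
Since $\|g\|_*=1$, we conclude that $E_n(\la^s)\le C_p(s)N_n(s)$.

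\subsection{Sharpness}

Let $1\le p\le\infty$, and let $\mu$ be carried by exactly $n+2$ positive
points $y$. Then the annihilator of $\PP_n$ is spanned by the divided
difference. Hence $E_n(f)=\gamma|f[y]|$ with $\gamma>0$ independent of $f$, and
\[ \frac{E_n(\la^s)}{N_n(s)}=\kappa\,\frac{|\phi_y|_1}{|\phi_y|_p}. \]
If all points tend to $1$, this ratio tends to $c_{p,n}(s)$. Now let
$\lfloor s\rfloor+1$ points tend to $0$, keep one point at $1$, and let the
others tend to $\infty$. After multiplication by the product of the large
points, $\phi_y$ is bounded by $\phi_{\theta,1-\theta}$ and converges to it
locally uniformly. So the ratio tends to $C_p(s)$. Finally,
$c_{p,n}(s)\ge c_p(s)$ by Lemma \ref{rh}, and $c_{p,n}(s)\to c_p(s)$ by
Stirling's formula. This completes the proof of Theorem \ref{main}. \qed

\medskip
For $p=2$ the constants remain sharp if we allow only $A=-\Delta$ and Schwartz
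functions $u$. Indeed, the atoms above can be replaced by narrow smooth bumps,
and the limit argument of Sec.~3.2 applies.

The triangle inequality gives only
$E_n(\la^s)\le\kappa\int_0^\infty t^sE_n(r_t)\,dt$. To see its loss, take
$1<p<\infty$, $0<s<1$, $n=0$, $W=1$ and
\[ d\mu=m\,\delta_0+\la^{-ps-1}{\bf 1}_{[1,L]}\,d\la . \]
Then $E_0(\la^s)\le(\log L)^{1/p}$. As $m\to\infty$, the error $E_0(r_t)$
increases to $\|r_t-1/t\|$, which is at least $c\,t^{-s-1}$ for $1\le t\le L/2$.
Thus, for large $m$, the triangle bound is at least a constant times $\log L$.

\section{Fractional Derivatives by Orthogonal Series}

\subsection{Existence of the series}

A single fractional power decides the whole approximation problem.

\begin{corollary} \label{dens}
Let $1\le p<\infty$. The following statements are equivalent:

{\rm (i)} $E_n(\la^s)\to0$ for some non-integer $s>0$;

{\rm (ii)} $E_n(\la^s)\to0$ for every $s>0$;

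{\rm (iii)} polynomials are dense in $L^p(W^pd\mu)$.
\end{corollary}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs proof. The function
$e(t)=\inf_nE_n(r_t)$ is continuous, being the distance from $r_t$ to a
subspace. Theorem \ref{main} gives
$c_p(s)\,|t^{s+1}e(t)|_p\le E_n(\la^s)\to0$. Hence every $r_t$ is a limit of
polynomials. By the resolvent identity, the uniformly closed span of the $r_t$
is an algebra. By the Stone--Weierstrass theorem it equals $C_0[0,\infty)$,
which is dense because $W^pd\mu$ is finite.
\end{proof}

Let $\mu$ be the spectral measure of $u$, with infinite support and orthonormal
polynomials $p_k$. The $n$th partial sum of
\be \label{series}
\sum_{k=0}^\infty\Bigl(\int\la^sp_k\,d\mu\Bigr)\,p_k(A)u
\ee
is the best approximation of $A^su$ in ${\cal K}_n$. If the conditions of
Corollary \ref{dens} hold, (\ref{series}) converges to $A^su$ for all $s>0$. If
they fail, no series of polynomials in $A$ converges to $A^su$ for any
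non-integer $s>0$.

For $A=-\Delta$ the measure $\mu$ is absolutely continuous. By M.~Riesz's
theorem \cite{AkhM}, polynomials are dense in $L^2(\mu)$ exactly when $\mu$ is
determinate or N-extremal, and N-extremal measures are discrete. So the series
exists if and only if the sequence $\langle(-\Delta)^ku,u\rangle$ is a
determinate Hamburger moment sequence.

The error can be bounded using finitely many moments. Let
$K_n(z,w)=\sum_{k=0}^np_k(z)p_k(w)$. If $Q\in\PP_{n+1}$ and $Q(-t)=1$, then
$Qr_t-r_t\in\PP_n$, and so $E_n(r_t)\le\|Q\|/t$. Minimizing over $Q$, we obtain
for non-integer $s\in(0,n+1)$
\[ {\rm dist}(A^su,{\cal K}_n)^2\le\frac1{B(2\theta,2-2\theta)}
\int_0^\infty\frac{t^{2s-1}\,dt}{K_{n+1}(-t,-t)} . \]

\subsection{Fractional power of the first derivative}

We now treat the operator $(-i\,d/dx)^\alpha$ considered in \cite{T}. We define
it by the symbol $(\xi+i0)^\alpha$. Up to a constant factor of modulus one, it
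is a Liouville derivative.

\begin{corollary}
Let $u$ be a real function with all derivatives in $L^2(\R)$. Let $\alpha>0$ be
non-integer, let $N>\alpha$, and let ${\cal D}_N$ be the complex span of
$u,u',\dots,u^{(N)}$. Put
\[ J^2=2\int_0^\infty t^{2\alpha+1}\,
{\rm dist}\bigl((t+d/dx)^{-1}u,{\cal D}_N\bigr)^2dt , \]
and let $a=|\cos(\pi\alpha/2)|$, $b=|\sin(\pi\alpha/2)|$, $s_0=\alpha/2$,
$s_1=(\alpha-1)/2$. Then
\[ \min\{a\,c_2(s_0),b\,c_2(s_1)\}\,J\le
{\rm dist}\bigl((-i\,d/dx)^\alpha u,{\cal D}_N\bigr)\le
\max\{a\,C_2(s_0),b\,C_2(s_1)\}\,J . \]
\end{corollary}

\begin{proof}
Since $|\hat u|$ is even, even and odd functions of $\xi$ are orthogonal in
$L^2(|\hat u|^2d\xi)$. Let $\mu$ be the spectral measure of $u$ for $-d^2/dx^2$,
and let $\la=\xi^2$. Let $E^0$ denote the error in $L^2(\mu)$ for degree
$\lfloor N/2\rfloor$, and $E^1$ the error in $L^2(\la\,d\mu)$ for degree
$\lfloor(N-1)/2\rfloor$. The even and odd parts of the symbol are multiples of
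$\la^{s_0}$ and $\xi\la^{s_1}$, with coefficients of modulus $a$ and $b$. So
the squared distance in the statement is
\[ a^2E^0(\la^{s_0})^2+b^2E^1(\la^{s_1})^2 . \]
From $(t+i\xi)^{-1}=(t-i\xi)\,r_{t^2}(\la)$, the squared distance inside $J^2$
is $t^2E^0(r_{t^2})^2+E^1(r_{t^2})^2$. The substitution $\tau=t^2$ gives
\[ J^2=\int_0^\infty\tau^{2s_0+1}E^0(r_\tau)^2d\tau+
\int_0^\infty\tau^{2s_1+1}E^1(r_\tau)^2d\tau . \]
It remains to apply Theorem \ref{main} to each of the two parts.
\end{proof}

\section{Fractional Laplacian by Truncated Kernel}

\subsection{Exact asymptotics}

Let $u\in L^1(\R^d)$ have all derivatives in $L^2(\R^d)$, and suppose that
$M=\int u\,dx\ne0$. Let $\mu$ be its spectral measure for $-\Delta$. Denote the
unit ball by $U$ and its volume by $v_d$. We define a length $R_n$ by
\be \label{Rn}
v_dR_n^d=|M|^2K_n(0,0)=\max_{0\ne P\in\PP_n}
\frac{|M P(0)|^2}{\|P(-\Delta)u\|_{L^2}^2}.
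\ee
It does not depend on $s$. Away from the origin, the kernel of $(-\Delta)^s$
has modulus $C_{d,s}|y|^{-d-2s}$, where
\[ C_{d,s}=\frac{4^s\,\Gamma(d/2+s)}{\pi^{d/2}\,|\Gamma(-s)|}. \]

\begin{theorem} \label{asym}
Let $s>0$ be non-integer. If $\mu$ is determinate, then $R_n\to\infty$ and
\be \label{as}
\min_{P\in\PP_n}\|(-\Delta)^su-P(-\Delta)u\|_{L^2}\sim
|M|\,C_{d,s}\left(\frac{d\,v_d}{d+4s}\right)^{1/2}R_n^{-2s-d/2}.
\ee
If $\mu$ is not determinate, the left side does not tend to zero.
\end{theorem}

The right side of (\ref{as}) is $|M|$ times the $L^2$ norm of the part of the
kernel outside the ball of radius $R_n$. For $d=1$ the constant is, up to
normalization, the known $L^2$ Bernstein constant (see \cite{G21}). What is new
is that (\ref{as}) needs no regularity or decay of $\hat u$ beyond the
existence of the series.

\subsection{Limit of the reproducing kernels}

We use the following theorem of Eichinger, Luki\'c and Woracek
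\cite[Sec.~1]{ELW}. Let $\mu$ be a determinate measure on $[0,\infty)$ with
$\mu([0,\varepsilon))\sim\sigma\varepsilon^\beta$ as $\varepsilon\to0$, where
$\sigma,\beta>0$. Put $T_n=4\bigl(\sigma\,\Gamma(\beta+1)^2K_n(0,0)\bigr)^{1/\beta}$.
Then, locally uniformly in $\mathbb{C}^2$,
\be \label{elw}
k_n(z,w):=\frac{K_n(z/T_n,w/T_n)}{K_n(0,0)}\ \longrightarrow\
k(z,w)=\frac{zF(z)\Phi(w)-\Phi(z)\,wF(w)}{z-w},
\ee
where $\Phi(z)={}_0F_1(\beta;-z/4)$ and $F(z)={}_0F_1(\beta+1;-z/4)$.

In our case $\hat u(\xi)=\int u(x)e^{-ix\xi}dx$ is continuous. Hence
$\beta=d/2$ and $\sigma=(2\pi)^{-d}v_d|M|^2$, and (\ref{Rn}) gives $T_n=R_n^2$.
The functions $\Phi(|\xi|^2)$ and $F(|\xi|^2)$ are the averages of $e^{i\xi y}$
over the unit sphere and over $U$. Green's identity on $U$ shows that
\be \label{lommel}
k(z,w)=\frac1{v_d}\int_U\Phi(z|y|^2)\,\Phi(w|y|^2)\,dy .
\ee

\subsection{Proof of Theorem \ref{asym}}

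The last assertion was proved in Sec.~4.1. Let $\mu$ be determinate. Then
$1/K_n(0,0)\to\mu(\{0\})=0$ \cite{AkhM}, and so $R_n\to\infty$.

Define $\mu_n(S)=K_n(0,0)\,\mu(S/R_n^2)$, and let $\tilde E_n$ be the error of
best approximation by $\PP_n$ in $L^2(\mu_n)$. The reproducing kernel of
$\PP_n$ in this space is $k_n$, and
\be \label{scale}
E_n(\la^s)^2=\frac{|M|^2}{v_d}\,R_n^{-d-4s}\,\tilde E_n(\la^s)^2 .
\ee
The distribution functions of $\mu_n$ converge to that of the measure $\nu$
given by $\int g\,d\nu=v_d(2\pi)^{-d}\int g(|\xi|^2)\,d\xi$. Let $\check g$
denote the inverse Fourier transform of $g(|\xi|^2)$. If real continuous
functions $g_n$ have a common compact support and converge uniformly to $g$,
then (\ref{elw}), (\ref{lommel}) and Plancherel's theorem give
\be \label{loc}
\tilde E_n(g_n)^2=\int g_n^2\,d\mu_n-\iint k_n(z,w)g_n(z)g_n(w)\,d\mu_nd\mu_n
\ \longrightarrow\ v_d\int_{|y|>1}|\check g|^2dy .
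\ee

We next replace $\la^s$ by a function whose tail is uniformly small. The
polynomial $F_n=k_n(\cdot,0)$ has degree $n$ and norm $1$ in $L^2(\mu_n)$, and
$F_n(0)=1$. It is orthogonal to $\PP_{n-1}$ with respect to $\la\,d\mu_n$, so it
has $n$ simple positive zeros. It converges locally uniformly to $F$, which has
infinitely many positive zeros. Fix an integer $l>s+1$. By Hurwitz's theorem,
$l$ zeros of $F_n$ remain bounded. Hence $F_n(-t)\ge c(1+t)^l$ for $t\ge0$ and
large $n$, with $c>0$ independent of $n$.

Interpolate $\la^s$ at the zeros of $F_n$. By (\ref{bal}), the remainder is
$\pm f_n$, where
\[ f_n(\la)=\kappa\,F_n(\la)\int_0^\infty\frac{t^s\,dt}{F_n(-t)\,(\la+t)} . \]
Thus $\tilde E_n(\la^s)=\tilde E_n(f_n)$. Let $f$ be defined in the same way
with $F$ in place of $F_n$. Since $(\la+t)^{-1}\le(1+t^{-1})/(1+\la)$, we have
\[ |f_n(\la)|\le\frac{C\,|F_n(\la)|}{1+\la},\qquad
|f(\la)|\le\frac{C\,|F(\la)|}{1+\la}, \]
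and $f_n\to f$ uniformly on compact subsets of $[0,\infty)$. In particular, the
norms of $f_n$ in $L^2(\mu_n)$ and of $f$ in $L^2(\nu)$ over $[L,\infty)$ are
$O(1/L)$, uniformly in $n$. Multiply $f_n$ by a continuous cutoff equal to $1$
on $[0,L]$, apply (\ref{loc}), and let $L\to\infty$. We obtain
\be \label{lim}
\tilde E_n(\la^s)^2\longrightarrow v_d\int_{|y|>1}|\check f|^2dy .
\ee

It remains to compute $\check f$ outside $U$. The Green function of
$t-\Delta$ is
\[ {\cal G}_t(y)=\int_0^\infty(4\pi\tau)^{-d/2}e^{-t\tau-|y|^2/4\tau}\,d\tau . \]
The inverse transform of $F(|\xi|^2)/(|\xi|^2+t)$ is the average of
${\cal G}_t$ over the unit ball centered at $y$. For $|y|>1$ the mean value
formula for the equation $\Delta{\cal G}=t{\cal G}$ shows that this average is
$F(-t)\,{\cal G}_t(y)$. The integral defining $f$ converges absolutely in
$L^2(\nu)$, because $\|Fr_t\|_{L^2(\nu)}\le1/t$. Therefore
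\[ \check f(y)=\kappa\int_0^\infty t^s\,{\cal G}_t(y)\,dt
=C_{d,s}\,|y|^{-d-2s},\qquad |y|>1 . \]
Substitution into (\ref{lim}) and (\ref{scale}) gives (\ref{as}). \qed

\subsection{Examples of computation of errors}

Let $u=e^{-|x|^2/2}$. Then $\mu$ is the Laguerre measure
$\pi^{d/2}\la^{d/2-1}e^{-\la}d\la/\Gamma(d/2)$, which is determinate, and
$K_n(0,0)=\pi^{-d/2}\binom{n+d/2}{n}$. Hence $R_n\sim2\sqrt n$, and
\[ E_n(\la^s)^2\sim\frac{\pi^{d/2}\,\Gamma(d/2+s)^2}
{\Gamma(d/2)\,\Gamma(-s)^2\,(2s+d/2)}\;n^{-2s-d/2}. \]
This agrees with the tail of the Laguerre expansion of $\la^s$.

Let $d=1$ and $u=1/\cosh x$. The space ${\cal K}_n$ consists of the functions
$v=Q(\tanh x)/\cosh x$, where $Q$ is even and has degree at most $2n$. We have
\[ \int v^2\,dx=\int_{-1}^1Q^2\,dy,\qquad
\int v\,dx=\int_{-1}^1\frac{Q\,dy}{\sqrt{1-y^2}} . \]
These spaces are dense in the even part of $L^2(\R)$, so $\mu$ is determinate.
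For the Legendre polynomial of degree $2k$, the two integrals equal $2/(4k+1)$
and $\pi\,16^{-k}\binom{2k}{k}^2$. Thus
\[ R_n=\frac{\pi^2}4\sum_{k=0}^n\frac{4k+1}{256^{k}}\binom{2k}{k}^4\sim\log n . \]
For $s=1/2$ we have $M=\pi$ and $C_{1,1/2}=1/\pi$. As a result,
\[ \min_{P\in\PP_n}\Bigl\|\Bigl(-\frac{d^2}{dx^2}\Bigr)^{1/2}u
-P\Bigl(-\frac{d^2}{dx^2}\Bigr)u\Bigr\|_{L^2}
\sim\sqrt{\frac23}\;(\log n)^{-3/2}. \]
For this analytic function the series of integer derivatives exists, but no
choice of constant coefficients makes it converge faster than this
logarithmic rate.

\begin{thebibliography}{99}

\bibitem{SKM} S.G. Samko, A.A. Kilbas, O.I. Marichev, {\it Fractional Integrals
and Derivatives: Theory and Applications}, Gordon and Breach, 1993.

\bibitem{Hilfer} R. Hilfer (ed.), {\it Applications of Fractional Calculus in
Physics}, World Scientific, 2000.

\bibitem{Zas} G.M. Zaslavsky, Chaos, fractional kinetics, and anomalous
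transport, Phys. Rep. 371 (2002) 461--580.

\bibitem{PAT} S. Pooseh, R. Almeida, D.F.M. Torres, Numerical approximations of
fractional derivatives with applications, arXiv:1208.2588.

\bibitem{GSAC} A. Gladkina, G. Shchedrin, U. Al Khawaja, L.D. Carr, Expansion of
fractional derivatives in terms of an integer derivative series: physical and
numerical applications, arXiv:1710.06297.

\bibitem{WCGW} Y. Wei, Y.Q. Chen, Q. Gao, Y. Wang, Infinite series representation
of fractional calculus: theory and applications, arXiv:1901.11134.

\bibitem{T} V.E. Tarasov, Fractional derivative as fractional power of
derivative, Int. J. Math. 18 (2007) 281--299.

\bibitem{Bern} S.N. Bernstein, On the best approximation of $|x|^p$ by
polynomials of very high degree, Izv. Akad. Nauk SSSR Ser. Mat. 2 (1938).

\bibitem{Tot} V. Totik, {\it Metric Properties of Harmonic Measures},
Mem. Amer. Math. Soc. 184 (2006).

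\bibitem{G08} M.I. Ganzburg, {\it Limit Theorems of Polynomial Approximation with
Exponential Weights}, Mem. Amer. Math. Soc. 192 (2008).

\bibitem{G21} M.I. Ganzburg, Asymptotic behaviour of the error of polynomial
approximation of functions like $|x|^{\alpha+i\beta}$, arXiv:2103.09376.

\bibitem{Gor} D.V. Gorbachev, A Bernstein--Ganzburg limit theorem for best
weighted approximation, arXiv:2607.02669.

\bibitem{Mer} S.N. Mergelyan, Best approximations with a weight on a straight
line, Dokl. Akad. Nauk SSSR 132 (1960), no. 2.

\bibitem{Kon} A. Kononova, Convergence rate for weighted polynomial
approximation on the real line, arXiv:2012.03858.

\bibitem{Bal} A.V. Balakrishnan, Fractional powers of closed operators and the
semigroups generated by them, Pacific J. Math. 10 (1960) 419--437.

\bibitem{FGS} A. Frommer, S. G\"uttel, M. Schweitzer, Convergence of restarted
Krylov subspace methods for Stieltjes functions of matrices, SIAM J. Matrix
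Anal. Appl. 35 (2014) 1602--1624.

\bibitem{CGMM} T. Chen, A. Greenbaum, C. Musco, C. Musco, Error bounds for
Lanczos-based matrix function approximation, SIAM J. Matrix Anal. Appl. 43
(2022) 787--811.

\bibitem{Sch} M. Schweitzer, Near instance optimality of the Lanczos method for
Stieltjes and related matrix functions, arXiv:2503.04427.

\bibitem{CP} T. Chen, D. Persson, Optimal near-optimality bounds for the Lanczos
method for matrix functions, arXiv:2608.07160.

\bibitem{AkhA} N.I. Akhiezer, {\it Theory of Approximation}, Ungar, 1956.

\bibitem{Rock} R.T. Rockafellar, The elementary vectors of a subspace of $R^N$,
in {\it Combinatorial Mathematics and Its Applications}, Univ. of North
Carolina Press, 1969, 104--127.

\bibitem{AkhM} N.I. Akhiezer, {\it The Classical Moment Problem}, Oliver and
Boyd, 1965.

\bibitem{ELW} B. Eichinger, M. Luki\'c, H. Woracek, Necessary and sufficient
conditions for universality limits, arXiv:2409.18045.

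\end{thebibliography}

\end{document}
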